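# Sharp speed bounds and spreading shapes for reaction–diffusion fronts in periodic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducasse proved that for each monostable or combustion reaction there is a periodic domain in which the invasion speed $w$ differs from the minimal front speed $c^*$. We show that one domain works for all reactions and all periods, with a gap arbitrarily close to the largest possible. For KPP reactions, every periodic domain other than $\mathbb R^N$ works, outside a discrete set of dilations that is finite in the plane. We also determine the closure of the set of all spreading shapes for KPP and for combustion reactions. A main tool is a two-sided geometric bound on $c^*$. It shows in particular that holes never accelerate a front.

## 1. Introduction

Let $N\ge2$. We study
$$u_t=\Delta u+f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega \tag{1}$$
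under the hypotheses of [D].

A *periodic domain* is a connected open set $\Omega\subset\mathbb R^N$ of class $C^3$, invariant under a lattice $\Lambda=\prod L_i\mathbb Z$. We put $M=\overline\Omega/\Lambda$ and $\Lambda^*=\prod(2\pi/L_i)\mathbb Z$.

A *reaction* is a function $f\in C^{1,\alpha}([0,1])$, nonincreasing near $1$, with $f=0$ on $[0,\theta]\cup\{1\}$ and $f>0$ on $(\theta,1)$ for some $\theta\in[0,1)$. It is of *combustion* type if $\theta>0$ and *monostable* if $\theta=0$. It is *KPP* if $f(s)\le f'(0)s$ on $[0,1]$.

A *pulsating front* with direction $e\in\mathbb S^{N-1}$ and speed $c>0$ is an entire solution $0<u<1$ that is invariant under the shifts
$$(t,x)\mapsto(t+k\cdot e/c,\ x+k),\qquad k\in\Lambda, \tag{2}$$
and tends to $0$ and $1$ as $z=x\cdot e-ct$ tends to $+\infty$ and $-\infty$ respectively. Let $c^*(e)$ be the least speed of such fronts, and let $c_0=c_0(f)$ be its value when $\Omega=\mathbb R^N$. The spreading shape and the invasion speed are
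$$\mathcal W(\Omega,f)=\{v: v\cdot e\le c^*(e)\ \text{for all }e\},\qquad w(e)=\inf_{e'\cdot e>0}\frac{c^*(e')}{e'\cdot e}.$$
Thus $w$ is the radial function of $\mathcal W$, and $w\le c^*$.

### Previous results

For KPP reactions, Berestycki, Hamel and Nadirashvili [BHN] proved that $c^*(e)\le c_0$, with equality exactly when $\Omega$ is invariant in the direction $e$. They asked whether $c^*\not\equiv w$ can occur for (1). Ducasse [D] proved the following.

* For each $f$ there is a periodic domain with $c^*\not\equiv w$. His domain depends on $f$, and its period must be large enough unless $f$ is KPP.
* One has $c^*\equiv w$ if and only if $c^*$ is constant. He asked whether this can happen for $\Omega\ne\mathbb R^N$, and excluded it when $f$ is KPP and $\Omega$ is invariant in some direction.
* One has $\mathcal W\subset 2\sqrt{\sup f(s)/s}\ \mathcal B_\Omega$, where $\mathcal B_\Omega$ is the asymptotic geodesic unit ball defined below.

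Later work describes spreading sets and profiles in a given medium; see [GHR] and the survey [R]. For bistable equations, Ducasse and Rossi [DR] built a domain with one-way invasion, and Ding and Giletti [DG] prescribed speeds in finitely many directions using $x$-dependent reactions. I know of no later improvement of the three statements above.

### New results

**Theorem 1 (one domain, maximal gap).** For every $\varepsilon>0$ there are a smooth $\mathbb Z^N$-periodic domain $\Omega$ and a direction $e$ such that, for every reaction $f$ and every $L>0$, the speeds in $L\Omega$ satisfy
$$c^*(e)\ge(1-\varepsilon)c_0,\qquad w(e)\le\varepsilon c_0 .$$

This is optimal, since $0<w\le c^*\le c_0$ always holds (Theorem 4).

**Theorem 2 (every domain).** Let $\Omega\neq\mathbb R^N$ be any periodic domain and $f$ a reaction. Let $\mathcal E$ be the set of $L>0$ for which $c^*\equiv w$ in $L\Omega$.

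(a) If $f$ is KPP, then $\mathcal E\cap(0,L_0]$ is finite for every $L_0$. For $L\notin\mathcal E$, one has $w(e)<c^*(e)$ for almost every $e$.

(b) If $N=2$, or if $\overline\Omega$ contains a straight line, then $\mathcal E$ is bounded.

In particular, $\mathcal E$ is finite for KPP reactions in the plane.

Let $\mathfrak K$ be the family of compact convex subsets of the closed unit ball that contain $0$. Let $\mathfrak K_s$ consist of those with $K=-K$. Let $\mathfrak S_f$ be the Hausdorff closure of $\{c_0^{-1}\mathcal W(\Omega,f):\Omega\text{ a periodic domain}\}$.

**Theorem 3 (all shapes).** For every reaction, $\mathfrak K_s\subset\mathfrak S_f\subset\mathfrak K$. If $f$ is KPP, then $\mathfrak S_f=\mathfrak K_s$. Moreover, $\mathfrak S_f=\mathfrak K$ if and only if $f'(0)=0$, which includes every combustion reaction.

A *$\xi$-phase* is a Lipschitz function $\psi$ on $\overline\Omega$ such that $\psi-\xi\cdot x$ is periodic. Taking infima over $\xi$-phases, set
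$$m_1(\xi)=\inf\frac1{|M|}\int_M|\nabla\psi|,\qquad m_\infty(\xi)=\inf\|\nabla\psi\|_\infty\le|\xi| .$$
A *loop of class* $k\in\Lambda$ is a path in $\overline\Omega$ from some point $x$ to $x+k$. Let $\ell(k)$ be the least length of such a loop, and put
$$\mathcal B_\Omega=\overline{\operatorname{conv}}\,\{k/\ell(k):k\in\Lambda\setminus\{0\}\}.$$
None of $m_1$, $m_\infty$, $\mathcal B_\Omega$ changes when $\Omega$ is dilated.

**Theorem 4 (speed bounds).** For every periodic domain and every reaction,
$$c_0\,m_1(e)\le c^*(e)\le c_0\,m_\infty(e)\le c_0,\qquad \mathcal W(\Omega,f)\subset c_0\mathcal B_\Omega. \tag{3}$$
The upper bounds are asymptotically sharp for every $\Omega$: as $L\to\infty$, $\mathcal W(L\Omega,f)\to c_0\mathcal B_\Omega$ in Hausdorff distance. For combustion reactions, $c^*(e)=c_0$ if and only if $\Omega$ is invariant in the direction $e$.

The new content of (3) is the non-KPP case, where no eigenvalue formula for $c^*$ is available in general.

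Two points remain open. I do not prove that $\mathcal E$ is always empty, so Theorem 2 does not completely settle Ducasse's question. For non-KPP reactions with $f'(0)>0$, Theorem 3 identifies only the symmetric members of $\mathfrak S_f$.

## 2. Preliminaries

Besides standard elliptic, parabolic and spectral theory, we use three published results.

**(F1)** [BH, Theorems 1.13, 1.14 and the proof of the latter]. Fronts of speed $c^*(e)>0$ exist. For combustion reactions the speed is unique and $u_t>0$. For monostable $f$, $c^*(e)$ is the limit, as $\delta\to0$, of the speeds for the combustion reactions $f(s)\zeta(s/\delta)$. Here $\zeta$ is a smooth nondecreasing cutoff that vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. This includes the case $\Omega=\mathbb R^N$.

**(F2)** [D, DR]; see also [AW, W]. The origin is interior to $\mathcal W$. Suppose a compactly supported datum $0\le u_0\le1$ exceeds a given constant in $(\theta,1)$ on a sufficiently large ball. Then, as $t\to\infty$, $u\to1$ uniformly on $\Omega\cap tC$ for compact $C\subset\operatorname{int}\mathcal W$, and $u\to0$ uniformly on $\Omega\cap tC$ for closed $C$ disjoint from $\mathcal W$.

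For $\xi\in\mathbb R^N$, let $H(\xi)$ be the principal eigenvalue defined by
$$\Delta\phi_\xi=H(\xi)\phi_\xi,\qquad\partial_\nu\phi_\xi=0,\qquad\phi_\xi>0,\qquad e^{-\xi\cdot x}\phi_\xi\ \text{periodic}.$$
It is algebraically simple, so $H$ and the normalized $\phi_\xi$ are analytic in $\xi$. Green's identity for $\phi_\xi$ and $\phi_{-\xi}$ shows that $H$ is even.

**(F3)** [BHN]. For KPP reactions, $c^*(e)=\min_{\lambda>0}\big(H(\lambda e)+f'(0)\big)/\lambda$.

We write $h_K$ for the support function of $K$, and $d_\Omega$ for the geodesic distance in $\overline\Omega$. Paths in $\overline\Omega$ can be pushed into $\Omega$ with an arbitrarily small change of length.

**Lemma 5.** We have $m_\infty=h_{\mathcal B_\Omega}$. There is $a>0$ such that $a|\xi|^2\le H(\xi)\le m_\infty(\xi)^2$.

*Proof.* Following a $\xi$-phase along a loop gives $\xi\cdot k\le\|\nabla\psi\|_\infty\,\ell(k)$. Hence $\beta:=h_{\mathcal B_\Omega}(\xi)\le m_\infty(\xi)$. Conversely, fix $x_0\in\Omega$ and put
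$$\psi(x)=\inf_{k\in\Lambda}\big(\xi\cdot k+\beta\,d_\Omega(x,x_0+k)\big).$$
Then $\psi(x_0)=0$, so $\psi$ is finite. It is a $\xi$-phase with $|\nabla\psi|\le\beta$.

Dividing the eigenvalue equation by $\phi_\xi$ gives
$$|M|H(\xi)=\int_M|\nabla\log\phi_\xi|^2\ge\min_{\chi\in H^1(M)}\int_M|\xi+\nabla\chi|^2 .$$
The last quadratic form is positive definite because $\Omega$ is connected.

Finally, for any $\xi$-phase $\psi$, the function $v=e^{-\psi}\phi_\xi$ is periodic. Testing the equation with $e^{-\psi}v$ gives
$$H(\xi)\int_Mv^2=\int_M\big(|\nabla\psi|^2v^2-|\nabla v|^2\big),$$
which proves the upper bound. ∎

Let $U_0$ be the decreasing planar profile of speed $c_0$, and define $\rho_0$ by $U_0'=-\rho_0(U_0)$. Then $\rho_0(0)=\rho_0(1)=0$, and on $(0,1)$
$$\rho_0'+f/\rho_0=c_0,\qquad0<\rho_0(s)\le c_0s. \tag{4}$$
The function $-U_0'$ is a positive solution on $\mathbb R$ of a linear equation with bounded coefficients. By Harnack's inequality, $\rho_0'=-U_0''/U_0'$ is bounded.

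## 3. The bounds (3) and Theorem 1

By (F1), it suffices to prove (3) for combustion reactions. Let $u$ be a front with speed $c=c^*(e)$. Unmarked integrals in this section are over the quotient of $\mathbb R\times\Omega$ by the shifts (2). A fundamental domain is $\mathbb R$ times one period cell of $\Omega$.

### The upper bound

We use an exponentially weighted energy, in the spirit of [FM, LMN]. Fix an $e$-phase $\psi$ and put
$$\beta=\|\nabla\psi\|_\infty,\qquad\gamma=c^2/\beta^2,\qquad E(t,x)=\exp\big(\gamma(\psi(x)/c-t)\big).$$
The weight $E$ is invariant under (2).

We first check integrability. By Lemma 5, $H(-\gamma e/c)\le\gamma$. So $V=e^{\gamma t}\phi_{-\gamma e/c}$ is a supersolution of the Neumann heat equation, invariant under (2).

Choose $z_0$ with $u\le\theta$ on $\{z\ge z_0\}$, and $C$ with $u\le CV$ on $\{z=z_0\}$. The function $u-CV$ is invariant and tends to $0$ as $z\to+\infty$. A positive supremum over $\{z\ge z_0\}$ would therefore be attained. By the strong maximum principle and Hopf's lemma it would persist for all earlier times, which contradicts the limit $0$. Thus $u\le CV$ on $\{z\ge z_0\}$.

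By parabolic estimates, $u$, $u_t$, $\nabla u$ and $\nabla u_t$ are bounded, and are $O(e^{\gamma t})$ on a cell as $t\to-\infty$. This justifies the integrations by parts below.

Let $F(s)=\int_0^sf$. Multiply (1) by $Eu_t$ and use $E_t=-\gamma E$ and $\nabla E=(\gamma/c)E\nabla\psi$. This gives
$$\begin{aligned}\gamma\int EF(u)&=\int E\Big(u_t^2+\frac\gamma2|\nabla u|^2+\frac\gamma c\,u_t\nabla u\cdot\nabla\psi\Big)\\&\ge\frac12\int Eu_t^2+\frac\gamma2\int E\Big|\nabla u+\frac{u_t}c\nabla\psi\Big|^2 .\end{aligned} \tag{5}$$
By (4), $F(s)=c_0\int_0^s\rho_0-\frac12\rho_0(s)^2$. An integration by parts in $t$ gives
$$\gamma\int EF(u)=\int E\Big(c_0\rho_0(u)u_t-\frac\gamma2\rho_0(u)^2\Big)\le\frac{c_0^2}{2\gamma}\int Eu_t^2. \tag{6}$$
Hence $\gamma\le c_0^2$, that is, $c\le c_0\beta$. Minimizing over $\psi$ gives $c\le c_0m_\infty(e)$. Lemma 5 then gives $\mathcal W\subset c_0\mathcal B_\Omega$.

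If $c=c_0$, take $\psi=e\cdot x$. Then (5) and (6) force $\nabla u=-u_te/c$. So $e\cdot\nu=0$ on $\partial\Omega$, and $\Omega$ is invariant in the direction $e$. Conversely, in such a domain the planar front solves (1), so $c=c_0$.

### The lower bound

We use the test function of Benguria and Depassier [BD],
$$g(s)=\exp\Big(-\int_0^sf/\rho_0^2\Big),\qquad 0\le s<1 .$$
By (4), $(g\rho_0)'=c_0g-2gf/\rho_0$. Hence
$$2\int_0^1gf/\rho_0=c_0\int_0^1g. \tag{7}$$

Multiply (1) by $g(u)\chi(z/n)$, where $0\le\chi\le1$ is a smooth compactly supported function equal to $1$ on $[-1,1]$. The term containing $\chi'$ tends to $0$ as $n\to\infty$, because $\nabla u\to0$ as $|z|\to\infty$. By Fatou's lemma,
$$|M|\int_0^1g\ \ge\int\big(-g'(u)|\nabla u|^2+g(u)f(u)\big)\ \ge\ 2\int\frac{gf}{\rho_0}(u)\,|\nabla u| .$$

Since $u_t>0$, the equation $u(\tau_s(x),x)=s$ defines a $C^1$ function $\tau_s$ for each $s\in(0,1)$, with $\nabla\tau_s=-\nabla u/u_t$. By (2), $c\tau_s$ is an $e$-phase. Changing variables from $t$ to $s=u$ and using (7), the last expression above equals
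$$2\int_0^1\frac{gf}{\rho_0}(s)\int_M|\nabla\tau_s|\,dx\,ds\ \ge\ \frac{|M|\,m_1(e)}c\,c_0\int_0^1g .$$
Thus $c\ge c_0m_1(e)$, and (3) is proved. ∎

### Proof of Theorem 1

Write vectors as $x=(x_1,x')$ and let $\delta>0$ be small. Start with the cylinders $\{|x'-k'|<1/4\}$, $k'\in\mathbb Z^{N-1}$. Join nearest neighbours by a $\mathbb Z^N$-periodic family of disjoint smooth embedded arcs, each of length greater than $2/\delta$ and running outside the cylinders. Thicken the arcs into tubes and smooth the junctions. If the tubes are thin enough, the cylinders occupy a fraction at least $1-\delta$ of $M$, and every path through a tube has length at least $1/\delta$.

Integrating $\partial_1\psi$ over the cylinders gives $m_1(e)\ge(1-\delta)|e_1|$. A loop of class $k$ traverses at least $|k'|$ tubes, so $\mathcal B_\Omega\subset\{|v'|\le\delta\}$. Take $e$ with $|e'|=\sqrt\delta$. By (3), for every $f$ and in every dilate of $\Omega$,
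$$c^*(e)\ge(1-\delta)^{3/2}c_0,\qquad w(e)\le\sqrt\delta\,c_0 .\qquad∎$$

## 4. Transport along paths and the large-period limit

Fix $c\in(0,c_0)$. By (F2) in $\mathbb R^N$, there is a continuous, compactly supported, radially nonincreasing datum $v_0\ge0$, with $0<v_0(0)<1$, whose solution $v$ spreads with speed $c_0$.

Call $p\in\Omega$ *$R$-good* if $(x-p)\cdot\nu(x)\ge0$ for all $x\in\partial\Omega$ with $|x-p|<R$.

**Lemma 6.** For every large $T$ there is $R(T)$, independent of $\Omega$, with the following property. Let $0\le u\le1$ solve (1), let $p$ be $R(T)$-good, and let $|q-p|\le cT$. If $u(t,\cdot)\ge v_0(\cdot-p)$, then $u(t+T,\cdot)\ge v_0(\cdot-q)$.

Call such a pair $(p,q)$ a *step* of duration $T$. If a chain of steps of total duration at most $T_*$ leads from $p$ to $p+k$, with $k\in\Lambda$, then $k/T_*\in\mathcal W$.

*Proof.* For large $T$, we have $v(T,\cdot)>v_0(0)$ on $\overline B_{cT}+\operatorname{supp}v_0$. The Dirichlet solutions $v_R$ in $B_R$ with datum $v_0$ converge locally uniformly to $v$. So the same inequality holds for $v_R$, for some $R=R(T)$.

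The function $v_R$ is radially nonincreasing. Since $p$ is good, $v_R(\cdot,x-p)$ has nonpositive normal derivative on $\partial\Omega\cap B_R(p)$. Comparison in $\Omega\cap B_R(p)$ proves the first assertion.

For the second, take a front $u$ of speed $c^*(e)$, shifted in time so that $u(0,\cdot)\ge v_0(\cdot-p)$. Repeating the chain gives $u(t_n,p+nk)\ge v_0(0)$ at times $t_n\le nT_*$. This forces $k\cdot e\le c^*(e)T_*$. ∎

*End of the proof of Theorem 4.* Take a loop of class $k$ and length $\ell$ inside $\Omega$. For large $L$, its dilate stays at distance at least $R(T)$ from $\partial(L\Omega)$, so all its points are $R(T)$-good. Lemma 6 gives
$$\frac{Lk}{L\ell/c+T}\in\mathcal W(L\Omega,f).$$
We may take $c$ arbitrarily close to $c_0$ and $\ell$ arbitrarily close to $\ell(k)$. Convexity and (3) now give $\mathcal W(L\Omega,f)\to c_0\mathcal B_\Omega$. ∎

## 5. Proof of Theorem 3

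### 5.1 The obstructions

The inclusion $\mathfrak S_f\subset\mathfrak K$ follows from (3). For KPP reactions $\mathcal W=-\mathcal W$, by (F3) and the evenness of $H$.

If $f'(0)>0$, there are KPP reactions $f_1\le f\le f_2$. Put $C=f_2'(0)/f_1'(0)$. Comparison, (F2) and (F3) give
$$\mathcal W(\Omega,f_1)\subset\mathcal W(\Omega,f)\subset\mathcal W(\Omega,f_2)\subset C\,\mathcal W(\Omega,f_1).$$
So every $K\in\mathfrak S_f$ satisfies $-K\subset CK$, and therefore $\mathfrak S_f\ne\mathfrak K$.

It remains to construct domains.

### 5.2 Networks and symmetric shapes

The graph below is in the spirit of the realization of polytopes as stable norm balls [BB].

Let $v_1,\dots,v_n$ be pairwise non-parallel rational vectors with $0<|v_j|<1$, including a multiple of each coordinate vector. Put
$$P=\operatorname{conv}\{0,v_1,\dots,v_n\},\qquad P_s=\operatorname{conv}\{\pm v_1,\dots,\pm v_n\}.$$
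The coordinate multiples may be arbitrarily short. So these polytopes are dense in $\mathfrak K$ and $\mathfrak K_s$ respectively, and it suffices to approximate them.

The lines $\mathbb Z^N+\mathbb Rv_j$ form a connected, locally finite, periodic graph whose vertices are their intersection points. Orient each edge from $p$ to $q$ so that $q-p=\ell v_j$ with $\ell>0$. Then $\ell>|q-p|$. Replace this edge by a simple polygonal arc of length exactly $\ell$ inside a thin double cone with axis $[p,q]$. Do this periodically, so that different arcs meet only at endpoints. Call the resulting graph $G$, and call its vertices and corners *nodes*. It has two properties.

* On each edge, the displacement divided by the length is one of the $v_j$.
* For each $j$, there is a positively oriented path from $0$ to some $k\in\mathbb Z^N$ whose length $\ell$ satisfies $k/\ell=v_j$.

Fix $\varepsilon\in(0,1)$. Take $T$ and $R=R(T)$ from Lemma 6 with $c=(1-\varepsilon)c_0$. For large $L$, let $\Omega_L$ be the $R$-neighbourhood of $LG$, enlarged periodically within a bounded distance of the nodes so as to be smooth. Away from the nodes it consists of disjoint straight cylinders.

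Every point of $LG$ is $R$-good. Applying Lemma 6 in both orientations gives
$$\liminf_{L\to\infty}h_{\mathcal W(\Omega_L,f)}(e)\ge(1-\varepsilon)c_0\,h_{P_s}(e).$$

For the opposite bound, let $b=h_{P_s}(e)+\varepsilon$ and set $\psi(p)=e\cdot p/b$ at the vertices. The increment along each edge is smaller in absolute value than the length of the edge. So $\psi$ extends smoothly along the edges, constant near each node, with $|\psi'|<1$ and with $\psi-e\cdot x/b$ periodic.

Let $\pi(x)$ be a point of $LG$ nearest to $x$, and put
$$\psi_L(x)=L\,\psi(\pi(x)/L). \tag{8}$$
For large $L$ this is well defined and smooth, since $\psi$ is constant near the nodes. Then $b\psi_L$ is an $e$-phase with gradient at most $b$, and (3) gives $h_{\mathcal W(\Omega_L,f)}(e)\le c_0b$.

By Blaschke's selection theorem, the sets $c_0^{-1}\mathcal W(\Omega_L,f)$ have a Hausdorff limit point. It lies within $\varepsilon$ of $P_s$. Hence $\mathfrak K_s\subset\mathfrak S_f$.

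### 5.3 Valves

Now assume $f'(0)=0$. We make each edge effectively one-way. An abrupt widening can block a bistable front [BBC], and this idea is used in [DR]. Here blocking is impossible by (F2), so we need a quantitative delay instead.

On each edge of $G$, choose periodically a closed segment $I$ of length $2\delta$ containing no node. Take $\delta$ so small that $2\delta<\varepsilon\ell/(1+\varepsilon)$ for all edge lengths $\ell$. Along $LI$, use an axial coordinate $y\in[-\delta L,\delta L]$, increasing with the orientation, and a transverse coordinate $x'\in\mathbb R^{N-1}$.

Fix a large $T'$ with $cT'\ge R+6$, and put
$$R'=R(T'),\qquad\mu=\frac{\delta L}{20R}.$$
Replace the cylinder around $LI$ by the *valve* $\{|x'|<a(y)\}$. Here $0<a\le R$ is smooth, equals $R$ near $y=\pm\delta L$, and satisfies:

* $a(-4)=1/(3\mu)$;
* $-3\mu a\le a'\le0$ on $[-4,2]$, and $a'=-3\mu a$ on $[-3,1]$;
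* $a$ is constant on $[-4-R',-4]$ and on $[2,2+R']$;
* $|a'|\le a/R$ outside $[-4,2]$.

Such a function exists for large $L$. Indeed, returning to radius $R$ on either side requires a length at most $R(18\mu+\log(3\mu R))+O(1)=0.9\,\delta L+o(L)$. Call the new domain $\widetilde\Omega_L$, and write $\mathcal W_L=\mathcal W(\widetilde\Omega_L,f)$.

For a point $p$ on the axis and a point $x$ on the wall, $(x-p)\cdot\nu$ has the sign of $a(y)-a'(y)(y-y_p)$. So every point of $LG$ is $R$-good, except possibly the valve points with $-4<y_p<2+R$. Moreover, the point $y_p=-4$ is $R'$-good, and one step of duration $T'$ leads from it to $y=2+R$.

A fixed positively oriented path of length $\ell$ in $G$ therefore gives a chain of duration $L\ell/c+O(1)$. By Lemma 6,
$$\liminf_{L\to\infty}h_{\mathcal W_L}(e)\ge(1-\varepsilon)c_0\,h_P(e).$$
As in §5.2, the theorem follows once we prove, for each unit vector $e$, that
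$$\limsup_{L\to\infty}h_{\mathcal W_L}(e)\le c_0b,\qquad b:=h_P(e)+\varepsilon. \tag{9}$$

### 5.4 A supersolution proving (9)

**The phase.** Set $\psi(p)=e\cdot p/b$ at the vertices. Its increment along an oriented edge is at most $\ell/(1+\varepsilon)<\ell-2\delta$. Extend $\psi$ to the edges, keeping $\psi-e\cdot x/b$ periodic, as follows.

* If the increment is nonnegative, let $\psi$ be smooth, with $0\le\psi'<1$, and constant near each node and near $I$.
* If the increment is negative, let $\psi$ be constant on each side of the midpoint of $I$, with a downward jump there.

Let $J$ bound the sizes of the jumps. Set $\psi'=0$ at the jumps, and define $\psi_L$ by (8).

**Parameters.** The following choices are independent of $L$. Fix $\eta>0$ and put
$$c_1=c_0+\eta,\qquad\bar c=c_0+3\eta,\qquad\rho(s)=\rho_0(s)+\eta s,\qquad A=\sup|\rho'|.$$
By (4), $\rho'+f/\rho\le c_1$ and $\eta s\le\rho(s)\le c_1s$. Let $U$ be continuous, with $U=1$ on $(-\infty,0]$ and $U'=-\rho(U)$ on $(0,\infty)$. Then $U$ decreases to $0$, and $\log U$ is $c_1$-Lipschitz.

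Choose, in this order:

1. $\sigma>0$ with $\sigma A\le\eta$ and $\psi'^2+\sigma^2\le1$ on $G$;
2. $\lambda\in(0,1)$ with $c_1\lambda J<\delta/(20R)$;
3. $s_0>0$ with $f/\rho\le\eta\lambda$ on $(0,U(s_0)]$, which is possible because $f'(0)=0$;
4. a smooth function $g$, equal to $s$ for $s\le s_0$ and constant for large $s$, with $0\le g'\le1$ and $|g''|\le\eta\lambda/4$.

Let $\kappa=(\psi'^2+\sigma^2)^{-1/2}$. Here and below, $\psi'$ is evaluated at $\pi(x)/L$. Then $1\le\kappa\le1/\sigma$ and $\kappa\psi'^2\le1$. Define
$$s=\psi_L(x)-\bar ct,\qquad\Phi=\lambda s+(\kappa-\lambda)g(s),\qquad\bar u=U(\Phi).$$
Note that $\bar u<1$ exactly when $s>0$.

**Away from the jumps.** The function $\bar u$ satisfies the Neumann condition. Indeed, it depends only on time and the axial coordinate in the straight cylinders, and it is locally constant in $x$ near the nodes and in the valves.

Put $\omega=\lambda+(\kappa-\lambda)g'(s)\in[\lambda,\kappa]$. Where $s>0$, $g(s)$ is bounded. Also $\Delta\psi_L$, $\nabla\kappa$ and $\Delta\kappa$ are $O(1/L)$. Hence, with $\rho,\rho',f$ evaluated at $\bar u$,
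$$\frac{\bar u_t-\Delta\bar u-f}{\rho}=\bar c\,\omega+\Delta\Phi-\rho'|\nabla\Phi|^2-\frac f\rho\ \ge\ D-\frac{\eta\lambda}4-O(1/L),$$
where $D=\bar c\,\omega-\rho'\omega^2\psi'^2-f/\rho$.

If $0<s\le s_0$, then $\omega=\kappa$ and $\kappa^2\psi'^2=1-\sigma^2\kappa^2$. Therefore
$$D\ge\bar c\kappa-c_1-A\sigma^2\kappa^2\ge(\bar c-c_1-A\sigma)\kappa\ge\eta .$$
If $s\ge s_0$, then $\Phi\ge s_0$, so $f/\rho\le\eta\lambda$. Since $\rho'\le c_1$ and $\omega\psi'^2\le1$,
$$D\ge(\bar c-c_1)\omega-\eta\lambda\ge\eta\lambda .$$
Thus, for large $L$,
$$\bar u_t-\Delta\bar u-f(\bar u)\ge\tfrac12\eta^2\lambda\,\bar u\qquad\text{where }\bar u<1. \tag{10}$$

**Across a jump.** In a valve with a jump, $\bar u$ equals a function $u_-(t)$ for $y<0$ and a function $u_+(t)$ for $y>0$. Both are nondecreasing. Since $\max(\Phi,0)=\lambda\max(s,0)+O(1)$,
$$u_-\le u_+\le Ce^{c_1\lambda JL}u_-, \tag{11}$$
with $C$ independent of $L$ and $t$.

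On the part $-3\le y\le1$ of the valve, put $Y=y-\frac32\mu|x'|^2$. There $a'=-3\mu a$ and $a\le1/(3\mu)$. Hence
$$\partial_\nu Y=0,\qquad|\nabla Y|^2\le2,\qquad\Delta Y=-3(N-1)\mu,\qquad0\le y-Y\le\frac1{6\mu}.$$
In particular $\Delta e^{\mu Y}\le-\mu^2e^{\mu Y}$.

Let $\Theta=\chi(Y)e^{\mu Y}$, where $\chi\ge0$ is a fixed smooth function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Then $\partial_\nu\Theta=0$ and, for large $L$,
$$\Delta\Theta+\|f'\|_\infty\Theta\le C\mu e^{-\mu}.$$
Put $V=u_-+\Theta u_+$. Where $V<1$, (10) gives
$$V_t-\Delta V-f(V)\ge\tfrac12\eta^2\lambda\,u_--C\mu e^{-\mu}u_+ .$$
By (11) and the choice of $\lambda$, the right side is nonnegative for large $L$.

On $-3\le y\le1$, redefine $\bar u=\min(u_+,V)$. This equals $u_-$ for $y\le-2$, where $\Theta=0$. It equals $u_+$ for $y\ge1/2$, where $\Theta\ge1$. So the pieces fit together, and $\bar u$ is a continuous weak supersolution of (1) in $\widetilde\Omega_L$.

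**Conclusion.** Fix a large $L$, and let $u$ be a solution as in (F2). For large $t_0$, $\bar u(t_0,\cdot)=1$ on the support of $u_0$. Hence $u(t,x)\le\bar u(t+t_0,x)$.

Since $\psi_L-e\cdot x/b$ is bounded, $\bar u\to0$ as $e\cdot x-b\bar ct\to+\infty$. By (F2), $h_{\mathcal W_L}(e)\le b\bar c$. As $\eta$ is arbitrary, this proves (9) and Theorem 3. ∎

## 6. Proof of Theorem 2

Recall from [D] that $c^*\equiv w$ if and only if $c^*$ is constant. In that case $\mathcal W$ is a ball centred at $0$.

### 6.1 A spectral rigidity statement

**Proposition 7.** If $H$ is a radial function, then $\Omega=\mathbb R^N$.

*Proof.* For $p\in\mathbb C^N$, let $A(p)$ be the operator on $L^2(M)$ associated with the form
$$\int_M(\nabla v+ipv)\cdot(\nabla\bar v-ip\bar v),\qquad v\in H^1(M).$$
This is a holomorphic family of type (B) with compact resolvent, self-adjoint for real $p$. For $q\in\Lambda^*$, multiplication by $e^{iq\cdot x}$ makes $A(p+q)$ and $A(p)$ unitarily equivalent.

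The simple eigenvalue $0$ of $A(0)$ continues to a holomorphic eigenvalue $\mu_1(p)$ near $p=0$, and $\mu_1(-i\xi)=-H(\xi)$. Since $H$ is radial, the germ $t\mapsto\mu_1(te)$ does not depend on the real unit vector $e$. It is even, and it is nonconstant by Lemma 5.

By the Rellich–Kato theorem [K, Chapter VII, §§3.5 and 4.8], this germ continues to a real-analytic eigenvalue $\mu(t)$ of $A(te)$ for all $t\in\mathbb R$, with analytic normalized eigenfunctions $v(t)$. By the identity theorem, $\mu$ does not depend on $e$. Moreover,
$$\mu=\|\nabla v+itev\|^2,\qquad\mu'=2\operatorname{Re}\langle iev,\nabla v+itev\rangle .$$
So $|\mu'|\le2\sqrt\mu$, and hence $\mu(t)\le t^2$.

It follows that, for every real $p$ and every $q\in\Lambda^*$, the number $\mu(|p+q|)\le|p+q|^2$ is an eigenvalue of $A(p)$.

For $q\ne q'$, the function $p\mapsto\mu(|p+q|)-\mu(|p+q'|)$ is real-analytic on $\mathbb R^N$. It is not identically zero, because $N\ge2$ and so the two distances vary independently on an open set. We can therefore fix $p$ such that all the numbers $\mu(|p+q|)$, $q\in\Lambda^*$, are distinct.

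Let $n_p(r)$ be the number of eigenvalues of $A(p)$ not exceeding $r^2$. The min–max principle gives the first inequality in
$$n_0(r+|p|)\ge n_p(r)\ge\#\{q\in\Lambda^*:|p+q|\le r\}.$$
By Weyl's law for the Neumann Laplacian on $M$, the left side is asymptotic to $(2\pi)^{-N}|B_1|\,|M|\,r^N$. The right side is asymptotic to $(2\pi)^{-N}|B_1|\,|\mathbb R^N/\Lambda|\,r^N$. Thus $M$ has full volume in the torus. Since $\Omega$ is of class $C^3$, it equals $\mathbb R^N$. ∎

### 6.2 Proof of (a)

Put $H_e(\lambda)=H(\lambda e)$. We first check that $H_e''>0$. Let $\psi=\log\phi_{\lambda e}$, so that $\Delta\psi+|\nabla\psi|^2=H_e$. Denoting $\lambda$-derivatives by dots,
$$\Delta\ddot\psi+2\nabla\psi\cdot\nabla\ddot\psi=H_e''-2|\nabla\dot\psi|^2 .$$
Here $\ddot\psi$ is periodic and satisfies the Neumann condition. If $H_e''\le0$ at some $\lambda$, the strong maximum principle makes $\ddot\psi$ constant, and then $\nabla\dot\psi=0$. This is impossible, since $\dot\psi$ is an $e$-phase and $\Omega$ is connected.

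Consequently
$$S_e(\lambda)=\lambda\Big(\int_0^1tH_e''(t\lambda)\,dt\Big)^{1/2}$$
is odd and analytic. It satisfies $S_e^2=\lambda H_e'-H_e$ and $S_e'>0$. For $s>0$, the minimum
$$C_e(s)=\min_{\lambda>0}\frac{H_e(\lambda)+s^2}\lambda$$
is attained by Lemma 5, and the minimizer solves $S_e(\lambda)=s$. So $S_e$ maps onto $\mathbb R$, and $C_e=H_e'\circ S_e^{-1}$ extends analytically to all of $\mathbb R$, including $s=0$.

By (F3) and scaling, the minimal speed in $L\Omega$ is $L^{-1}C_e\big(L\sqrt{f'(0)}\big)$. Suppose that $\mathcal E\cap(0,L_0]$ is infinite. By the identity theorem, $C_e$ does not depend on $e$. Then neither does
$$H_e(\lambda)=\max_{s>0}\big(\lambda C_e(s)-s^2\big),\qquad\lambda>0 .$$
This contradicts Proposition 7.

Finally, $c^*$ is analytic in $e$ by the implicit function theorem. If $w(e)=c^*(e)$, then $e'\mapsto c^*(e')/(e'\cdot e)$ is minimal at $e$, so $e$ is a critical point of $c^*$. For $L\notin\mathcal E$, the function $c^*$ is nonconstant, so its critical set has measure zero. ∎

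### 6.3 Proof of (b)

By the limit in Theorem 4, it suffices to show that $\mathcal B_\Omega$ is not a ball. It has nonempty interior by Lemma 5.

**Case 1: $\overline\Omega$ contains a line.** Let $e$ be its direction. Following an $e$-phase along the line shows that $m_\infty(e)=1$.

Choose a unit vector $e'$ with $e'\cdot q\ne0$ for all $q\in\Lambda^*\setminus\{0\}$. Since $\overline\Omega\ne\mathbb R^N$, there is a $\Lambda$-periodic trigonometric polynomial $Q$ of mean zero with $Q\le-1$ on $\overline\Omega$. Solve $e'\cdot\nabla\chi=Q$ term by term. For small $\delta>0$,
$$|e'+\delta\nabla\chi|^2\le1-2\delta+O(\delta^2)<1\quad\text{on }\overline\Omega .$$
So $m_\infty(e')<1=m_\infty(e)$, and $\mathcal B_\Omega$ is not a ball.

**Case 2: $N=2$ and $\overline\Omega$ contains no line.** We show that $\mathcal B_\Omega$ is a polygon.

Let $\mathcal G$ be the set of curves $\gamma:\mathbb R\to\overline\Omega$ such that $d_\Omega(\gamma(s),\gamma(t))=|s-t|$ whenever $|s-t|\le\min L_i$. It contains the periodic extensions of all shortest loops of nonzero class. Modulo $\Lambda$, it is compact for locally uniform convergence.

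*Claim.* For each $\gamma\in\mathcal G$ there are a point and a bounded parameter interval such that every $\tilde\gamma\in\mathcal G$ close to $\gamma$ passes through that point during that interval.

Since $\gamma$ is not a line, there is $t_0$ such that $\gamma$ is not straight on any neighbourhood of $t_0$. Then $\gamma(t_0)\in\partial\Omega$. In suitable orthonormal coordinates, $\overline\Omega$ is locally $\{y\ge g(x)\}$ with $g\in C^3$.

A shortest path in this epigraph is either a vertical segment or the graph of the least concave majorant $\varphi$ of $g$ with the given endpoints. Such a $\varphi$ is locally affine off the contact set $\{\varphi=g\}$. It is $C^1$ in the interior of its interval, because a concave function is differentiable wherever it touches $g$ from above.

Apply this to a short arc of $\gamma$ around $t_0$. The measure $\varphi''$ is nonzero and has no atoms. So its support contains three interior points $x_1<x_2<x_3$, and all three are contact points.

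For $\tilde\gamma$ close to $\gamma$, the corresponding function $\tilde\varphi$ is uniformly close to $\varphi$ near $[x_1,x_3]$. It is therefore not affine on fixed small neighbourhoods of $x_1$ and $x_3$, and so it touches $g$ there, at points $\tilde x_1<x_2<\tilde x_3$. On $[\tilde x_1,\tilde x_3]$ it is the least concave majorant of $g$, so $g\le\tilde\varphi\le\varphi$. Hence $\tilde\gamma$ passes through $(x_2,g(x_2))$, which proves the claim.

By compactness and invariance under parameter shifts, there are a finite set $S\subset M$ and a number $\ell_0$ such that every curve of $\mathcal G$ meets $S$, modulo $\Lambda$, in every parameter interval of length $\ell_0$.

Put $\ell_1=(2|S|+2)\ell_0$. A shortest loop of class $k$ with $\ell(k)>\ell_1$ visits some point of $S$ twice. It splits into two loops of positive length, with classes $k'+k''=k$. By minimality, neither class is zero. Since $\ell(k')+\ell(k'')\le\ell(k)$,
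$$k/\ell(k)\in\operatorname{conv}\{0,\ k'/\ell(k'),\ k''/\ell(k'')\}.$$
By induction on the length, $\mathcal B_\Omega$ is the convex hull of the finitely many points $k/\ell(k)$ with $0<\ell(k)\le\ell_1$. It is a polygon, hence not a disc. ∎
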